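# Dense testers of quadratic size, and optimality of the exponent two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bshouty constructed testers from $\mathbb F_{q^t}$ to $\mathbb F_q$, for polynomials of degree $d$ and error $\epsilon\ge 34d/q$, of size $O((d/\epsilon)^4t)$. He also proved the lower bound $d(t-1)/\epsilon$. We give a deterministic, locally explicit construction of size $O((d/\epsilon)^2t)$ for all $q,t$ and all $\epsilon\ge4d/q$. We also prove that the exponent $2$ cannot be lowered: for constant $\epsilon$, prime $q=\Theta(d)$ and $t$ above a constant, every tester has size $\Omega(d^2t/\log^7t)$.

## 1. Introduction

Throughout, $K=\mathbb F_{q^t}$ has characteristic $p$, and $t\ge2$, $1\le d<q$, $0<\epsilon<1$.

A *tester with error $\epsilon$* in $m$ variables is a list of maps $\lambda_1,\dots,\lambda_N:K^m\to\mathbb F_q^m$ such that, for every $f\in\mathbb F_q[x_1,\dots,x_m]$ of degree at most $d$ and every $\mathbf a\in K^m$,
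$$f(\mathbf a)\ne0\quad\Longrightarrow\quad\Pr_i[f(\lambda_i(\mathbf a))=0]\le\epsilon .$$
This is a $(1-\epsilon)$-tester in the language of [1]. Its *size* is $N$. Let $\nu(q,t,d,\epsilon)$ be the supremum over $m$ of the minimum size.

Call a tester *linear* if each $\lambda_i$ is an $\mathbb F_q$-linear map on $K$ with $\lambda_i(1)=1$, applied coordinatewise, and the list works for every $m$. Our constructions are linear. Our lower bound holds for arbitrary maps.

### Previous results

Testers were introduced by Bshouty [2]. In [1, Theorems 16 and 19] he proved that $\epsilon\ge d/q$ is necessary and that
$$\nu\ge d(t-1)/\epsilon.\tag{1}$$
His upper bounds for general $t$ [1, Theorems 21, 45, 46] have the form $O((d/\epsilon)^\tau t)$, with the following exponents $\tau$.

| Error | [1], existence | [1], explicit | This paper, explicit |
|---|---|---|---|
| $\epsilon\ge Cd/q$ | 3 (with $C\approx8$) | 4 (with $C=34$) | **2** (with $C=4$) |
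| $\epsilon=(1+\Theta(1))d/q$ | 4 | 5 | **3** |
| $\epsilon=d/q+\Theta(d/q^2)$ | 9 | 9 | **6** |

Smaller exponents appear in [1] only for small $t$ or, without an algorithm, for sparse sequences of $t$. Guruswami–Xing [3] and Guruswami–Jin–Xing [4] used related concatenations to construct hitting sets. I know of no later improvement of these general bounds for testers, and of no earlier lower bound for $d<q$ that is superlinear in $d$.

### New results

The algorithms receive $K$ as $\mathbb F_q[X]/(f_0)$, for an arbitrary irreducible $f_0$.

**Theorem 1.** Fix $\delta>0$. If $\epsilon\ge4d/q$, there is a linear tester with error $\epsilon$ and size $O_\delta((d/\epsilon)^2t)$. Given $i$ and $a\in K$, the value $\lambda_i(a)$ can be computed deterministically, without preprocessing, in time $(t^{1+\delta}+p^{1/2})\operatorname{polylog}q$.

**Theorem 2.** Fix $\delta>0$. For every $0<\gamma<1$ there is a linear tester with error $1-(1-d/q)(1-\gamma)$ and size $O_\delta((d/\gamma)^3t)$. The time per value is $(t^{1+\delta}+p^{1/2})\operatorname{polylog}(q/\gamma)$.

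Thus size linear in $t$ is possible for every $\epsilon>d/q$. In [1, Theorem 20] this required $\epsilon>d/q+d/q^2+d/q^4+\cdots$.

**Theorem 3.** There is an absolute constant $c>0$ with the following property. Put $L=\lceil\log_2t\rceil+1$ and assume $\epsilon q/d\le ct/L^2$. Then
$$\nu(q,t,d,\epsilon)\ \ge\ c\,\frac{d^2t}{\epsilon\,L^7\,\Phi},$$
where one may take $\Phi=\max(1,\epsilon\sqrt q)$ for every $q$, and $\Phi=\max(1,\epsilon^2q/d)$ for prime $q$.

A hypothesis of this kind is necessary, since (1) is tight up to rounding when $\epsilon q/d\ge t-1$ [1, Corollary 17]. Theorems 1 and 3 together give the following.

**Corollary.** Fix $\epsilon$ and $C$. For all primes $q$ with $4d/\epsilon\le q\le Cd$ and all $t\ge t_0(C)$,
$$\Omega(d^2t/\log^7t)\le\nu(q,t,d,\epsilon)\le O(d^2t).$$
In particular, for no constants $C_0$ and $\tau<2$ does a bound $O((d/\epsilon)^\tau t)$ hold throughout the range $\epsilon\ge C_0d/q$.

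For the last assertion, fix $\epsilon=1/2$ and a large $t$, choose $q$ by Bertrand's postulate, and let $d\to\infty$.

**Limitations.** Our time per value has $t^{1+\delta}$ where [1] has $t\operatorname{polylog}t$. Theorem 3 improves on (1) only when $d\gg\Phi\log^7t$. When $\epsilon\to0$ and $q=\Theta(d/\epsilon)$ is prime, a further factor $1/\epsilon$ separates our two bounds.

## 2. The construction

We follow the scheme of [5, 1]: lift field elements to functions on a curve, then evaluate the functions. A known obstacle to making this scheme effective is finding a place of degree $t$ and a suitable divisor; see [6] and [7, §3.2]. Lemma 5 constructs the place, and Lemma 6 gives the lift by a formula.

### 2.1 Reductions

We allow testers to take values in an extension of $\mathbb F_q$. Under composition, sizes multiply and the guaranteed success probabilities multiply. We use two elementary linear testers.

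**(E1)** [1, Lemma 12] Let $\alpha$ have degree $h$ over a field $k_0\supseteq\mathbb F_q$. Write the elements of $k_0(\alpha)$ as polynomials in $\alpha$ of degree less than $h$. Substitute for $\alpha$ each of $u$ distinct elements of an extension of $k_0$. The error is at most $d(h-1)/u$.

**(E2)** The $s/q$ linear maps $\mathbb F_s\to\mathbb F_q$ that fix $1$ form a tester with error $d/q$. Indeed, expand $\mathbf a$ in a basis $1,e_1,e_2,\dots$ and replace the $e_i$ by variables. If $f(\mathbf a)\ne0$, the resulting polynomial is nonzero, and the Schwartz–Zippel lemma applies.

**Proposition 4.** For each $\delta>0$ there is an integer $b$ with the following property. If $s$ is a power of $q$ and $s\ge\max(4d/\epsilon,20b)$, there is a linear tester from $K$ to $\mathbb F_s$ with error $\epsilon$, size $O(b(d/\epsilon)^2t)$, and time $(t^{1+\delta}+p^{1/2})\operatorname{polylog}s$ per value.

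*Deduction of Theorems 1 and 2.* For Theorem 1, take $s=q$ if $q\ge20b$. Otherwise take the least power $s\ge20b$ of $q$. Then $s\ge2q$, so the proposition applies with error $3\epsilon/4$. Compose with (E2), which has size less than $20b$ and error at most $\epsilon/4$.

For Theorem 2, take the least power $s\ge\max(4d/\gamma,20b)$ of $q$. Apply the proposition with error $\gamma$ and compose with (E2), whose size is $O_b(d/\gamma)$. ∎

To prove the proposition, put
$$u=\lceil4d/\epsilon\rceil\le s,\qquad r=s^2,\qquad F=\mathbb F_{r^2}.$$
By (E1) there is a tester from $F$ to $\mathbb F_s$ of size $u$ and error $3d/u$. It therefore suffices to construct a tester from $K$ to $F$ of size $O(but)$ and error $d/u$.

If $t\le r$, use (E1) with $ut\le|F|$ points. So assume $t>r$. We may also assume that $t$ is even, by replacing $K$ with the field $K\otimes\mathbb F_{q^2}$ if $t$ is odd. Fix $\alpha$ with $K=\mathbb F_q(\alpha)$; in the tensor product, the sum of generators of the two factors will do.

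We use three known deterministic algorithms.

* The fields $\mathbb F_s\subset F$ can be constructed in time $p^{1/2}\operatorname{polylog}s$ [8].
* Arithmetic in $K$, and any power of Frobenius, cost $t^{1+\delta/2}\operatorname{polylog}q$ bit operations, by fast modular composition [9]. Norms and traces take logarithmically many such operations, by the doubling method of [10].
* A basis of a Riemann–Roch space over $\mathbb F_q$ can be computed in time polynomial in $q$, the degree of a plane model, and the size of the divisor ([11], with Berlekamp's deterministic factoring).

### 2.2 The curves

Put
$$A(x)=x(1+x)^{r-1},\qquad B(x)=\frac{x^r}{(1+x)^{r-1}}.$$
For $\mu\mid r-1$, let $C_{n,\mu}$ be the affine curve over $\mathbb F_q$ given by
$$w^\mu=x_1,\qquad x_1\notin\{0,-1\},\qquad A(x_{i+1})=B(x_i)\quad(1\le i<n).$$
The curves $C_n=C_{n,1}$ form the tower of Elkies and Bezerra–Garcia [12]. Divisors and genera refer to smooth completions. We need three facts.

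**Geometry.** By induction, no $x_i$ takes the value $0$ or $-1$. Since $A'(x)=(1+x)^{r-2}$, the curve is finite étale of degree $r^{n-1}$ over the part of the $w$-line where $w^\mu\ne0,-1$.

At a pole of $w$, the valuation satisfies $v(x_i)=r\,v(x_{i+1})$. Hence $\mu v(w)=r^{n-1}v(x_n)$, and the pole is totally ramified. It follows that $C_{n,\mu}$ is geometrically irreducible and that $x_1,x_n$ generate the function field of $C_n$. Since $A$ and $B$ both have degree $r$, every $x_i$ has degree $\mu r^{n-1}$.

**Genus.** The $k$th field of the Garcia–Stichtenoth tower
$$X_{i+1}^r+X_{i+1}=X_i^r/(X_i^{r-1}+1)$$
has degree $r^{k-1}$ over the $X_1$-line and genus at most $r^k$ [13]. The substitution $x_i=X_i^{r-1}$ makes it a cover of $C_k$ of degree $r-1$. By Riemann–Hurwitz,
$$2g(C_k)-2\le2r^k/(r-1)<4r^{k-1}.\tag{2}$$

**Points.** Let $\Sigma=\{x\in F:x^{r+1}=1,\ x\ne-1\}$, a set of size $r$. For $x\in\Sigma$ we have $(1+x)^{r-1}=1/x$, so $A(x)=B(x)=1$. Each element of $\Sigma$ is an $(r-1)$th power in $F$, so it has $\mu$ roots of order $\mu$ in $F$. Thus $\Sigma^n$ gives $\mu r^n$ points of $C_{n,\mu}(F)$.

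These points are easy to index. Fix $\vartheta\in F\setminus\mathbb F_r$. The elements of $\Sigma\cup\{-1\}$ are the $X^{r-1}$ with $X\in\{1\}\cup(\vartheta+\mathbb F_r)$. The corresponding $w$ are the $\zeta X^{(r-1)/\mu}$ with $\zeta\in\mathbb F_r$ and $\zeta^\mu=1$. These lists have length at most $r+1\le t$.

### 2.3 A point of degree $t$

**Lemma 5.** With $\operatorname{polylog}(st)$ operations in $K$ one can find $n$, $\mu$ and a point $R=(\omega,\rho_1,\dots,\rho_n)\in C_{n,\mu}(K)$ such that $K=\mathbb F_q(\omega)$ and
$$4st\le\mu r^n\le12rt.\tag{3}$$

*Proof.* Let $h$ be the order of $z\mapsto z^r$ on $K$, and let $\mathcal N(z)=z^{1+r+\dots+r^{h-1}}$. Call $z\in K^*$ a *nonresidue* if it is not an $(r-1)$th power. By Hilbert's Theorem 90, this is equivalent to $\mathcal N(z)\ne1$.

*Step 1: a nonresidue $\beta$.* Let $\ell=2$ if $q$ is odd and $\ell=3$ if $q$ is even. Then $\ell\mid q^2-1\mid r-1$. Take $\zeta\in K$ of order $\ell$. For $\ell=3$, take $\zeta=\operatorname{Tr}_{K/\mathbb F_4}(z)$, where $z$ is a basis element of absolute trace $1$, located by Newton's identities.

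If $\ell\nmid t/2$, the norm of $\zeta$ to $\mathbb F_{q^2}$ is $\zeta^{t/2}\ne1$. So $\zeta$ is not a $(q^2-1)$th power, and we take $\beta=\zeta$.

Otherwise put $Q=q^{t/\ell}$. The Lagrange resolvent $\sum_{i<\ell}\zeta^{-i}z^{Q^i}$ is nonzero for some $z\in\{1,\alpha,\dots,\alpha^{\ell-1}\}$. Call this value $\beta$. Then $\beta^{Q-1}=\zeta$, so
$$\beta^{(q^t-1)/\ell}=\zeta^{(1+Q+\dots+Q^{\ell-1})/\ell}=\zeta.$$
Here we used $Q\equiv1\pmod4$ for $\ell=2$ and $Q\equiv1\pmod3$ for $\ell=3$. So $\beta$ is not an $\ell$th power, and is a nonresidue.

*Step 2: the parameters.* The two numbers $(s\pm1)/\gcd(2,s-1)$ are coprime divisors of $r-1$. For one of them, say $\mu_0$, the element $\beta^{\mu_0}$ is therefore a nonresidue. Consecutive terms of
$$r,\ \mu_0r,\ r^2,\ \mu_0r^2,\ \dots$$
have ratio at most $3s$. Let $\mu r^n$, with $\mu\in\{1,\mu_0\}$, be the first term that is at least $4st$. Then (3) holds and $\beta^\mu$ is a nonresidue.

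*Step 3: the coordinate $\omega$.* Let $k=\lceil2\log_2\log_2t\rceil+4<t$, and let $V$ be the $\mathbb F_q$-span of $1,\dots,\alpha^{k-1}$. For a proper intermediate field $K'$ and $\xi\in\{1,\beta\}$, put $V'=\{z\in V:\xi z\in K'\}$.

Since $\alpha\notin K'$, we have $V'\cap\alpha V'=0$. Hence $\dim V'\le(k+1)/2$, and $V'$ contains at most $2^{(k+1)/2}$ of the $2^k$ elements of $V$ with coefficients in $\{0,1\}$. There are at most $\log_2t$ maximal fields $K'$. So a search through these $O(\log^2t)$ elements finds $z$ such that both $z$ and $\beta z$ generate $K$.

Because $\beta^\mu$ is a nonresidue, $-\omega^\mu$ is a nonresidue for some $\omega\in\{z,\beta z\}$. Put $\rho_1=\omega^\mu$.

*Step 4: climbing the tower.* Suppose $-\rho_i$ is a nonresidue; in particular $\rho_i\ne0,-1$. Put $\xi=B(\rho_i)$. Then $\xi/\rho_i$ is an $(r-1)$th power, so $\mathcal N(-\xi)\ne1$.

The operator $T(z)=-\xi z^r$ satisfies $T^h=\mathcal N(-\xi)\cdot\mathrm{id}$. Therefore
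$$z=\frac{1}{1-\mathcal N(-\xi)}\sum_{l=0}^{h-1}T^l(1)$$
solves $z+\xi z^r=1$. Put $\rho_{i+1}=1/z-1$. Then $A(\rho_{i+1})=(1-z)/z^r=\xi$. Also $\rho_{i+1}=\xi z^{r-1}$, so $-\rho_{i+1}$ is again a nonresidue.

The sum is the $h$th iterate of $z\mapsto1+T(z)$, evaluated at $0$. Every iterate has the form $z\mapsto c_0+c_1z^{r^l}$, so repeated squaring computes it in $O(\log t)$ operations. ∎

### 2.4 A function with a pole at $R$

Write $C=C_{n,\mu}$. The next proof multiplies functions that come from short segments of the tower. Narayanan and Weidner [14] used this idea for fast encoding.

**Lemma 6.** There are an effective $\mathbb F_q$-rational divisor $H$, supported outside $C$, with $\deg H\le5b\mu r^{n-1}$, and a function $\Lambda\in\mathcal L(R+H)$, defined over $K$, with a simple pole at $R$. One can construct $\Lambda$, and evaluate it at a point of $C(F)$, with $t^{O(1/b)}\operatorname{polylog}(st)$ operations in $K\otimes_{\mathbb F_q}F$.

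*Proof.* We first prove a claim. For each $R'=(\rho_1,\dots,\rho_k)\in C_k(K)$ there is a function $\psi$ over $K$ that equals $1$ at $R'$ and vanishes at all other geometric points of the fibre $x_1=\rho_1$. Its poles are bounded by $(x_1)_\infty+(x_2)_\infty$ if $k=2$, and by $5(x_1)_\infty$ if $k\ge3$.

For $k=2$, put $y=x_1/((1+x_1)(1+x_2))$. The equation of $C_2$ gives
$$y^{r-1}=x_2/x_1,\qquad x_1y^r+y=x_1/(1+x_1).$$
On the fibre, $z=y-y(R')$ satisfies $\rho_1z^r+z=0$ and vanishes only at $R'$. So
$$\psi=1+x_1\,(y-y(R'))^{r-1}$$
has the required values. At every place $v(\psi)\ge\min(0,v(x_1),v(x_2))$, which gives the pole bound. Evaluating $\psi$ takes $O(\log r)$ operations.

For $k\ge3$, the fibre has degree $r^{k-1}$. By (2) and Riemann–Roch, $\mathcal L(5(x_1)_\infty)\otimes K$ surjects onto the functions on the fibre, so $\psi$ exists.

To find it, compute an $\mathbb F_q$-basis of $\mathcal L(5(x_1)_\infty)$. Expand the basis in the monomials $x_2^{i_2}\cdots x_k^{i_k}$ with all $i_l<r$. These monomials form a basis of the coordinate ring over $\mathbb F_q[x_1,1/(x_1+x_1^2)]$. Substitute $x_1=\rho_1$, and solve a linear system to match the indicator function of $R'$ on the fibre, which is
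$$\prod_{i=2}^k\frac{A(x_i)-A(\rho_i)}{(x_i-\rho_i)A'(\rho_i)}.$$
Constructing and evaluating $\psi$ takes $r^{O(k)}$ operations. This proves the claim.

Now cover $\{1,\dots,n\}$ by at most $b$ intervals, consecutive ones sharing an endpoint, each with between $2$ and $\lceil(n-1)/b\rceil+1$ elements. Each interval gives a projection $C\to C_k$. Pull back the function $\psi$ attached to the image of $R$, and set
$$\Lambda=\frac1{w-\omega}\prod_{\text{intervals}}\psi .$$
Let $H$ be the sum of the pulled-back pole bounds.

The zeros of $w-\omega$ are simple and lie on $C$. At a zero $P\ne R$, consider the first coordinate $x_i$ in which $P$ differs from $R$. The factor belonging to the interval that contains $i-1$ and $i$ vanishes at $P$. At $R$, all factors equal $1$. This proves the assertions about poles.

If some interval has $k\ge3$ elements, then $n-1>b$ and $k\le3(n-1)/b$. So $r^k\le(12t)^{3/b}$ by (3). Finally, $w(P)-\omega$ is a unit of $K\otimes F$ for $P\in C(F)$, because $\omega$ has degree $t>r>[F:\mathbb F_q]$. ∎

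### 2.5 Proof of Proposition 4

Let $G$ be $H$ plus the sum of the $t$ distinct conjugates of $R$. By (3),
$$\deg G\le\Gamma:=t+5b\mu r^{n-1}\le61bt.$$
For $a\in K$ define
$$\phi_a=\sum_{\sigma\in\operatorname{Gal}(K/\mathbb F_q)}\sigma(a)\Lambda^\sigma\ \in\ \mathcal L(G).$$
This function is defined over $\mathbb F_q$ and depends linearly on $a$. Only the term $\sigma=1$ has a pole at $R$. Hence $\phi_a/\phi_1$ is regular at $R$, with value $a$.

Since $s\ge20b$, (3) gives
$$2u\Gamma\le2st+10b\mu r^n/s\le\mu r^n.$$
We may therefore take the first $2u\Gamma$ of the points $P\in C(F)$ listed in §2.2. None lies in the support of $G$. Put
$$\lambda_P(a)=\phi_a(P)/\phi_1(P).$$
If $\phi_1(P)=0$, let $\lambda_P$ instead be a fixed linear map sending $1$ to $1$.

Suppose $f(\mathbf a)\ne0$. The function $f(\phi_{a_1}/\phi_1,\dots,\phi_{a_m}/\phi_1)$ takes the value $f(\mathbf a)$ at $R$, so it is nonzero. Its product with $\phi_1^{d+1}$ lies in $\mathcal L((d+1)G)$, and so has at most $2d\Gamma$ zeros. At each of our points that is not among these zeros, $\phi_1(P)\ne0$ and $f(\lambda_P(\mathbf a))\ne0$. The error is thus at most $d/u$.

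Finally, $\phi_a(P)=(\operatorname{Tr}_{K/\mathbb F_q}\otimes\mathrm{id})(a\Lambda(P))$. Lemmas 5 and 6 give the time bound when $b$ is a large enough multiple of $1/\delta$. ∎

## 3. The lower bound

A tester produces a set of rational points that low-degree polynomials cannot separate from a point of degree $t$. We show that this forces a curve through that point. If the tester is small, the curve has small genus and hence few rational points. But forcing a curve by means of points off the curve takes about $d^2t$ points.

### 3.1 Notation and interpolation

Let $k=\overline{\mathbb F}_q$, $m=\lceil\log_2t\rceil$ and $L=m+1$. We may assume $m\ge2$. Let $\alpha$ generate $K$ over $\mathbb F_q$, and put
$$a=(\alpha,\alpha^2,\alpha^4,\dots,\alpha^{2^{m-1}})\in K^m.$$
For $X\subseteq k^m$, write:

* $I_i(X)$ for the space of polynomials over $k$ of degree at most $i$ that vanish on $X$;
* $h_X(i)$ for its codimension among all polynomials of degree at most $i$;
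* $\operatorname{cl}_i(X)$ for its zero set, the finite-degree closure of [15].

Thus $h_{\operatorname{cl}_i(X)}(i)=h_X(i)$, and $\operatorname{cl}_i(X)$ shrinks as $i$ grows. If $X$ is Galois stable, then $I_i(X)$ is spanned by polynomials over $\mathbb F_q$. A reduced curve $Y$ of degree $D$ satisfies $h_Y(i)\le D(i+1)$.

The multilinear monomials evaluated at $a$ include $1,\alpha,\dots,\alpha^{t-1}$. By the Vandermonde determinant, polynomials of degree at most $m$ interpolate arbitrary values on the $t$ conjugates of $a$.

**Lemma 7.** If a closed set $Z$ is defined over $\mathbb F_q$ and has dimension at least $2$ at $a$, then $h_Z(i-1)\ge ti^2/(4L^2)$ for all $i\ge L$.

*Proof.* Put $v=\lfloor i/L\rfloor$. For each conjugate $a'$ of $a$, choose $\chi_{a'}$ of degree at most $m$ that is $1$ at $a'$ and $0$ at the other conjugates. The products of the $\chi_{a'}^v$ with polynomials of degree less than $v$ have degree less than $Lv$. They span $\bigoplus_{a'}\mathcal O_{Z,a'}/\mathfrak m_{a'}^v$. Each local ring has Krull dimension at least $2$, so each summand has dimension at least $v(v+1)/2\ge i^2/(4L^2)$. ∎

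We recall the classical Bezoutian. Given $f_1,\dots,f_n$ of degree at most $e$ in $n$ variables, write
$$f_i(x)-f_i(x')=\sum_l g_{il}(x,x')(x_l-x'_l),\qquad\deg g_{il}<e,$$
and put $\Delta=\det(g_{il})$. Then $\deg\Delta\le n(e-1)$, and $\Delta(x,x)$ is the Jacobian determinant. By Cramer's rule,
$$(x_l-x_l')\,\Delta\in\big(f_1(x)-f_1(x'),\dots,f_n(x)-f_n(x')\big).\tag{4}$$

**Lemma 8.** Let $\Omega$ be algebraically closed, and let $I\subseteq\Omega[x_1,\dots,x_n]$ be generated in degree at most $e$. For $z\in V(I)$ put $B_z=\mathcal O_z/I\mathcal O_z$. If $y$ is an isolated point of $V(I)$, then every element of $B_y$ is represented by a polynomial of degree at most $n(e-1)$ that is zero in every other $B_z$.

*Proof.* The point $y$ is still an isolated zero of $n$ general linear combinations $f_1,\dots,f_n$ of the generators. So we may assume $I=(f_1,\dots,f_n)$.

Read the variables $x'$ in $B_y$. For a linear functional $\lambda$ on $B_y$, put $P_\lambda=(1\otimes\lambda)\Delta$. If $z\ne y$, some $x_l-x_l'$ is a unit in $B_z\otimes B_y$. By (4), $P_\lambda$ is then zero in $B_z$. Also by (4), the images of the $P_\lambda$ in $B_y$ form an ideal.

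We have $f_i(x')=\sum_lg_{il}(y,x')(x'_l-y_l)$. For a local Artinian complete intersection, the determinant of such a transition matrix generates the socle (Wiebe's lemma [16, §2.3]). Hence $\Delta(y,x')\ne0$ in $B_y$, and some $P_\lambda(y)\ne0$. The ideal contains a unit, so it is all of $B_y$. ∎

### 3.2 Curves through $a$

Let $Y\subset k^m$ be a reduced curve of degree $D$ through $a$, defined and irreducible over $\mathbb F_q$. It need not be geometrically irreducible. Write $Y^{\rm sm}$ for its smooth locus.

Let $e=e(Y)\ge1$ be the least integer such that the geometric components of $Y$ are components of $\operatorname{cl}_e(Y)$. By Galois symmetry,
$$\operatorname{cl}_i(Y)\text{ has dimension at least 2 at }a\text{ whenever }i<e.\tag{5}$$
Part (b) of the next lemma is an estimate of the type proved in [17].

**Lemma 9.** Put $E=2Le$.

(a) $D\ge t/L$ and $D\ge te/(4L^2)$.

(b) $h_Y(i)\ge D(i-Le+1)$ for all $i\ge0$.

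(c) If $Y$ is geometrically irreducible, its geometric genus $g$ is at most $LeD$.

(d) There is a polynomial $P_Y$ of degree at most $LE$ that vanishes on $\operatorname{cl}_E(Y)\setminus Y^{\rm sm}$ and does not vanish identically on some geometric component $Y_1$ of $Y$.

*Proof.* (a) We have $t\le h_Y(m)\le DL$. This gives the first bound, and also the second when $e<L$. If $e\ge L$, then (5) and Lemma 7 give $te^2/(4L^2)\le h_Y(e-1)\le De$.

(b) Choose general linear coordinates over $k$. Then $x_1:Y\to\mathbb A^1$ is finite and separable of degree $D$, and each $x_l/x_1$ is regular at the places at infinity.

Let $z$ be transcendental over $k$, and let $\Omega=\overline{k(z)}$. For $i\ge e$, let $\mathfrak a_i\subseteq\Omega[x_2,\dots,x_m]$ be the ideal generated by $I_i(Y)$ after substituting $x_1=z$. The $D$ points of $Y(\Omega)$ with $x_1=z$ are generic points of components of $Y$. They therefore lie on no other component of $\operatorname{cl}_i(Y)$, and are isolated zeros of $\mathfrak a_i$. Let $W_i$ be the direct sum of the local algebras of $\mathfrak a_i$ at these points, and put $D_i=\dim_\Omega W_i\ge D$.

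By Lemma 8, monomials in $x_2,\dots,x_m$ of degree at most $Le$ span $W_e$, and hence also its quotient $W_i$. Choose a basis of $W_i$ among them. Its products with $1,x_1,\dots,x_1^{i-Le}$ are linearly independent over $k$ in $W_i$, while $I_i(Y)$ maps to zero. Thus
$$h_Y(i)\ge D_i\,(i-Le+1)\qquad(i\ge Le).\tag{6}$$
This proves (b), which is trivial for $i<Le$.

(c) For large $i$, Riemann–Roch gives $h_Y(i)\le iD+1-g$. Compare this with (b).

(d) By (6), $D_E(Le+1)\le D(2Le+1)$. So $D_E<2D$, and one of the local algebras in $W_E$ equals $\Omega$. Consequently there are $f_2,\dots,f_m\in I_E(Y)$ whose Jacobian determinant $J$ with respect to $x_2,\dots,x_m$ is nonzero on some component $Y_1$.

Let $\Delta$ be their Bezoutian in these variables, with $x_1$ as a parameter. Its total degree is at most $LE$. Read $x_2',\dots,x_m'$ as functions on $Y_1$ and put
$$P_Y=\operatorname{Tr}_{k(Y_1)/k(x_1)}\Delta .$$
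The trace of a monomial of degree $i$ in $x'$ is a polynomial in $x_1$, by finiteness. It has degree at most $i$, by regularity at infinity. So $\deg P_Y\le LE$.

Let $y\in\operatorname{cl}_E(Y)$. Then $P_Y(y)$ is the sum of $\Delta(y,y')$ over the places of $Y_1$ above $x_1=y_1$, counted with ramification, where $y'$ is the centre of the place. By (4), the terms with $y'\ne y$ vanish. Hence $P_Y(y)=n_yJ(y)$ for an integer $n_y$, which is $0$ off $Y_1$ and is $1$ at a general point of $Y_1$. Since $J$ vanishes at every singular point of $Y$, (d) follows. ∎

The next lemma is the source of the second factor $d$.

**Lemma 10.** If $T$ is finite, $T\cap\operatorname{cl}_E(Y)=\emptyset$ and $Y\subseteq\operatorname{cl}_i(T)$, then
$$h_T(i)\ge\sum_{0\le l\le i/E}h_Y(i-lE).$$

*Proof.* Since $k$ is infinite, some $P\in I_E(Y)$ has no zero on $T$. For polynomials of degree at most $i$, the restriction to $T$ determines the restriction to $Y$. So $h_T(i)\ge h_Y(i)$. If $i\ge E$, the kernel of this map between restrictions contains the multiples of $P$, which span a space of dimension at least $h_T(i-E)$. Thus $h_T(i)\ge h_Y(i)+h_T(i-E)$. Since also $Y\subseteq\operatorname{cl}_{i-E}(T)$, we can iterate. ∎

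### 3.3 Quoted bounds on rational points

Let $X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\mathbb F_q$. Weil's bound is $|X(\mathbb F_q)|\le q+1+2g\sqrt q$.

Consider an $\mathbb F_q$-rational linear system on $X$ of degree at most $D'$, with basis $f_0,\dots,f_u$. Its *orders* are the lexicographically least $u+1$ integers $i$ for which the rows of $i$th Hasse derivatives of $(f_0,\dots,f_u)$ are independent. They lie in $[0,D']$. We use two results of Stöhr and Voloch [18].

**(SV1)** If $i$ is an order and $\binom il\not\equiv0\pmod p$, then $l$ is an order (Corollary 1.9).

**(SV2)** There are orders $\nu_1,\dots,\nu_{u-1}$ such that
$$|X(\mathbb F_q)|\le\frac{(2g-2)\sum\nu_i+(q+u)D'}{u}$$
(Proposition 2.1 and Theorem 2.13). In particular, if the orders are $0,\dots,u$ and $u\le q$, then $|X(\mathbb F_q)|\le2ug+2qD'/u$.

### 3.4 Proof of Theorem 3

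Take $\eta=10^{-6}$ and $c=10^{-8}$. Consider a tester of size $N$ in $m$ variables, and put $\kappa=\epsilon q/d$. Since a tester exists, $\kappa\ge1$, so the hypothesis gives $t\ge L^2/c$.

If $d<1000L^3$, the theorem follows from (1). So assume $d\ge1000L^3$, and put
$$j=\lfloor d/m\rfloor\ge d/L,\qquad\theta=\frac{\eta j}{L^3\Phi},\qquad M=\frac{tj\theta}{8L^2}=\frac{\eta\,tj^2}{8L^5\Phi}.$$

**Step 1: reduction to a Hilbert function.** Let $S\subseteq\mathbb F_q^m$ be the set of points $\lambda_i(a)$, and let $\pi$ be their probability distribution. The tester property says that
$$T\subseteq S,\quad\pi(T)>\epsilon\quad\Longrightarrow\quad a\in\operatorname{cl}_d(T).\tag{7}$$
In particular, each single point has mass at most $\epsilon$.

Among the evaluations at points of $S$, viewed as functionals on polynomials of degree at most $d$, choose a basis of their span. By (7), evaluation at $a$ is a nonzero combination of this basis. Delete one point with a nonzero coefficient. The closure $\operatorname{cl}_d$ of the remaining $h_S(d)-1$ points omits $a$, so $h_S(d)-1\le\epsilon N$.

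Since $\operatorname{cl}_d(S)$ contains all conjugates of $a$, we have $h_S(d)\ge t\ge2$. Hence $N\ge h_S(j)/(2\epsilon)$. It therefore suffices to prove $h_S(j)\ge M$. Suppose, for a contradiction, that
$$h_S(j)<M.$$

**Step 2: the curves through $a$ have small $e$.** By Lemma 7, $\operatorname{cl}_j(S)$ has dimension at most $1$ at $a$. Let $\mathcal Y$ be the set of its one-dimensional $\mathbb F_q$-irreducible components through $a$. By Bézout's inequality, $|\mathcal Y|\le j^m$.

Let $Y\in\mathcal Y$, with parameters $D$ and $e$. Then $h_Y(j)\le h_S(j)<M$. If $e>j/(2L)$, apply (5) and Lemma 7 with $i=\lceil j/(2L)\rceil$. This gives
$$h_Y(j)\ge h_Y(i-1)\ge tj^2/(16L^4)>M,$$
which is impossible. So $Le\le j/2$, and Lemma 9(b) gives $Dj/2<M$. Together with Lemma 9(a), this yields
$$D<\frac{t\theta}{4L^2},\qquad e<\theta.\tag{8}$$

**Step 3: these curves have few rational points.** We claim that
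$$|Y^{\rm sm}(\mathbb F_q)|\le\frac{jD}{100\epsilon}\qquad(Y\in\mathcal Y).\tag{9}$$
If $Y$ is geometrically reducible, each rational point lies on all its components and is singular. Otherwise, $Y^{\rm sm}(\mathbb F_q)$ injects into the rational points of the smooth projective model. By Lemma 9(c) and (8), this model has genus
$$g\le\frac{\eta jD}{L^2\Phi}.$$

*Case $\Phi=\max(1,\epsilon\sqrt q)$.* The hypothesis and Lemma 9(a) give $\epsilon q\le c\,dt/L^2\le c\,jD$. Weil's bound is therefore at most $(2c+2\eta)jD/\epsilon$, which proves (9).

*Case $q$ prime and $\Phi=\max(1,\epsilon\kappa)$.* Put $u=\lceil400L^2\kappa\rceil\le401L^2\kappa$. Then $u\le t/2$ and $u<q$. Polynomials of degree at most $m$ cut out a linear system of degree at most $LD$, with at least $t$ orders.

Suppose some $l\le u$ is not an order. By (SV1) and Lucas's theorem, every order has residue less than $l$ modulo $q$. Hence $t\le u(LD/q+1)$, and so
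$$D\ge\frac{qt}{2uL}\ge\frac{dt}{802L^3}.$$
This contradicts (8). Thus $0,\dots,u$ are all orders.

We can therefore choose $u+1$ functions from an $\mathbb F_q$-basis of the system whose Wronskian is nonzero. They span a subsystem with orders $0,\dots,u$. By (SV2), the number of rational points is at most
$$2ug+\frac{2qLD}{u}\le802\eta\,\frac{jD}\epsilon+\frac{dD}{200L\epsilon}\le\frac{jD}{100\epsilon}.$$
This proves (9).

**Step 4: thinning.** Form $T\subseteq S$ by keeping each point independently with probability $\min(1,4\epsilon)$.

If $4\epsilon\ge1$, then $\pi(T)=1$. Otherwise $\pi(T)$ has mean $4\epsilon$ and variance at most $4\epsilon\sum_y\pi(y)^2\le4\epsilon^2$. By Chebyshev's inequality, $\Pr[\pi(T)\le\epsilon]\le4/9$.

For $Y\in\mathcal Y$, the mean of $|T\cap Y^{\rm sm}|$ is at most $jD/25$, by (9). The Chernoff bound $\Pr[X\ge x]\le(3\,\mathbb EX/x)^x$ gives
$$\Pr\big[|T\cap Y^{\rm sm}|\ge jD/4\big]\le2^{-jD/4}\le2^{-jL},$$
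because $D\ge t/L\ge4L$. Since $j^m2^{-jL}\le2^{-j}$, we can fix $T$ such that
$$\pi(T)>\epsilon,\qquad|T\cap Y^{\rm sm}|<\tfrac14\,j\deg Y\quad\text{for all }Y\in\mathcal Y.$$

**Step 5: the contradiction.** By (7), $a\in\operatorname{cl}_d(T)\subseteq\operatorname{cl}_j(T)$. Also $a\notin T$. If $a$ were isolated in $\operatorname{cl}_j(T)$, Lemma 8 would give a polynomial of degree at most $mj\le d$ that vanishes on $T$ but not at $a$. So $a$ is not isolated. Since $\operatorname{cl}_j(T)$ is Galois stable and contained in $\operatorname{cl}_j(S)$, it contains some $Y\in\mathcal Y$.

Take $E$, $P_Y$ and $Y_1$ from Lemma 9. By (8), $Le\le\eta j$ and $\deg P_Y\le j/4$.

There is also a polynomial $P'$ of degree at most $j/2$ that vanishes on $T\cap Y^{\rm sm}$ but not identically on $Y_1$. If $Y$ is geometrically reducible, take $P'=1$. Otherwise $Y=Y_1$, and $P'$ exists because
$$h_Y(\lfloor j/2\rfloor)\ge jD/4>|T\cap Y^{\rm sm}|.$$

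Put $T'=T\setminus\operatorname{cl}_E(Y)$ and $i=\lfloor j/4\rfloor$. If $f\in I_i(T')$, then $fP_YP'\in I_j(T)$. This product vanishes on $Y$, so $f$ vanishes on $Y_1$. By Galois symmetry, $Y\subseteq\operatorname{cl}_i(T')$.

Now apply Lemma 10 to $T'$. For $0\le l\le j/(16E)$, Lemma 9(b) gives $h_Y(i-lE)\ge Dj/8$. Using Lemma 9(a), we obtain
$$h_S(j)\ge h_{T'}(i)\ge\frac{j}{16E}\cdot\frac{Dj}8=\frac{Dj^2}{256Le}\ge\frac{tj^2}{1024L^3}>M.$$
This contradiction proves Theorem 3. ∎

## References

1. N. H. Bshouty, *Dense testers: almost linear time and locally explicit constructions*, arXiv:1412.5889.
2. N. H. Bshouty, *Testers and their applications*, ITCS 2014.
3. V. Guruswami, C. Xing, *Hitting sets for low-degree polynomials with optimal density*, CCC 2014.
4. V. Guruswami, L. Jin, C. Xing, *Efficiently list-decodable punctured Reed–Muller codes*, arXiv:1508.00603.
5. D. V. Chudnovsky, G. V. Chudnovsky, *Algebraic complexities and algebraic curves over finite fields*, J. Complexity 4 (1988).
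6. S. Ballet, J. Chaumine, J. Pieltant, M. Rambaud, H. Randriambololona, R. Rolland, *On the tensor rank of multiplication in finite extensions of finite fields and related issues in algebraic geometry*, arXiv:1906.07456.
7. A. Epperly, I. H. Kim, M. Lee, *Encoded reversible addition in constant Toffoli depth*, arXiv:2610.41142.
8. V. Shoup, *New algorithms for finding irreducible polynomials over finite fields*, Math. Comp. 54 (1990).
9. K. Kedlaya, C. Umans, *Fast polynomial factorization and modular composition*, SIAM J. Comput. 40 (2011).
10. J. von zur Gathen, V. Shoup, *Computing Frobenius maps and factoring polynomials*, Comput. Complexity 2 (1992).
11. F. Hess, *Computing Riemann–Roch spaces in algebraic function fields and related topics*, J. Symbolic Comput. 33 (2002).
12. N. Elkies, *Explicit towers of Drinfeld modular curves*, European Congress of Mathematics 2000; J. Bezerra, A. Garcia, *A tower with non-Galois steps which attains the Drinfeld–Vladut bound*, J. Number Theory 106 (2004).
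13. A. Garcia, H. Stichtenoth, *On the asymptotic behaviour of some towers of function fields over finite fields*, J. Number Theory 61 (1996).
14. A. K. Narayanan, M. Weidner, *Subquadratic time encodable codes beating the Gilbert–Varshamov bound*, arXiv:1712.10052.
15. Z. Nie, A. Y. Wang, *Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry*, J. Combin. Theory Ser. A 134 (2015).
16. W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.
17. M. Chardin, P. Philippon, *Régularité et interpolation*, J. Algebraic Geom. 8 (1999).
18. K.-O. Stöhr, J. F. Voloch, *Weierstrass points and curves over finite fields*, Proc. London Math. Soc. 52 (1986).
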